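\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{An exact space-time from an inexact numerical atlas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an exact space-time from the rounded coordinate data held by a computer. GRworkbench leaves the manifold undefined, because numerical maps between charts are neither continuous, nor one-to-one, nor consistent. We prove that data passing five local tests nevertheless define a smooth Hausdorff Lorentzian manifold, unique away from its edge up to a near-isometry. To leading order, the maps are moved by no more than their own inconsistency plus a multiple of their roughness, and the coefficient one on the inconsistency is optimal. No derivative is lost, and no constant depends on how many charts there are or how many overlap. We obtain an error bound for geodesics, and show that its order is attained in the Schwarzschild space-time.
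\end{abstract}

\section{Introduction}

We give a numerical atlas a manifold of its own. In GRworkbench, Scott, Evans and Searle \cite{ses} represent a space-time by coordinate domains, floating-point maps between them, and metric components. Since the maps do not compose exactly, they adopt no definition of a \textsf{Manifold}, and their \textsf{Point}s are only approximately independent of the chart. Later versions improved geodesic tracing and rebuilt the numerical engine around a notion of approximate equality \cite{ess,mss,moylan}.

The closest mathematical results are of three kinds. First, Cheeger and Colding \cite{cc}, in a construction detailed by Gigli and Violo \cite[\S7.1]{gv}, modify almost consistent \emph{Euclidean isometries} to obtain an atlas, and Fefferman \emph{et al.}\ \cite{fikln} build a Riemannian manifold from a metric space with almost Euclidean balls. Second, Scoccola and Perea \cite{sp} show that an orthogonal matrix cocycle with small defect $\eps$, over a \emph{given} base space, lies within $9\eps$ of an exact one. Third, for inconsistent nonlinear transition maps learned from a given manifold, Paluzo-Hidalgo and Ike \cite{pi} prove that the \emph{signs} of the Jacobian determinants are exactly consistent.

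Theorem \ref{main} below repairs the nonlinear maps themselves. It requires no base space, no distance between points of different charts, and no continuity of the data, and the maps may be far from isometries. Its leading constant is the best possible, and its hypotheses are necessary up to constants and margins. We know of no earlier result with these properties.

Several of our tools are established. Averaging has long been used to correct almost multiplicative structures \cite{gkr,zung,trent}, and for the additive cocycle equation stability with constant one is elementary (see \cite{dprt} for the linear theory). Listing all the coordinates of a point at once is the idea of Whitney's embedding, also used in \cite{fikln}. Our main device is a single equation for such a list, equation (\ref{point}), which prefers no chart.

Section 2 states the result and Section 3 gives the construction. Section 4 treats uniqueness and geodesics. The Schwarzschild space-time serves as an example throughout. The paper is theoretical, and reports no computations.

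\section{Exact differential geometric structure}

A \emph{space-time} here is a second countable Hausdorff $n$-manifold with a Lorentzian metric. It need not be connected or time-oriented. As in \cite{ses}, numerical objects are printed in \textsf{Sans Serif}. We use Euclidean norms on $\R^n$ and the associated operator norms, and $B(x,h)$ is an open ball.

An \textsf{Atlas} is a finite or countable family of \textsf{Chart}s. The \textsf{Chart} $\alpha$ supplies:
\begin{enumerate}
\item A $1$-Lipschitz \emph{depth} function $d_\alpha:\R^n\to\R$. Typically this is the distance to the complement of the coordinate domain, less a safety margin.
\item Maps $F_{\beta\alpha}$ from subsets of $\R^n$ to $\R^n$, one for each \textsf{Chart} $\beta$, with $F_{\alpha\alpha}$ the identity.
\item A function $G_\alpha$ from a subset of $\R^n$ to the symmetric $n\times n$ matrices.
\end{enumerate}
No regularity of $F_{\beta\alpha}$ or $G_\alpha$ is presumed. A floating-point routine is regarded as a step function which first rounds its argument.

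A \textsf{Coordinate} is a pair $(\alpha,x)$ of positive depth $d_\alpha(x)$. There is a \emph{link} $(\alpha,x)\to(\beta,y)$ between two \textsf{Coordinate}s if $F_{\beta\alpha}(x)=y$. Each \textsf{Coordinate} is assumed to start finitely many links, but no bound on their number is imposed.

Fix an integer $r\ge1$, a bound $L\ge1$, a scale $0<h\le1$, an \emph{inconsistency} $\eps>0$ and a \emph{roughness} $0\le\nu\le\eps$. We call the \textsf{Atlas} \emph{admissible} if every link $(\alpha,x)\to(\beta,y)$ passes the following tests. Each inequality includes the requirement that its terms be defined.
\begin{enumerate}
\item[(A1)] There is a polynomial map $a$ of degree at most $r$ with $|F_{\beta\alpha}-a|\le\nu$ and $\|D^ka\|\le L$ $(k\ge1)$ on $B(x,h)$.
\item[(A2)] $|F_{\alpha\beta}(y)-x|\le\eps$.
\item[(A3)] If also $(\beta,y)\to(\gamma,z)$, then $|F_{\gamma\alpha}(x)-z|\le\eps$.
\item[(A4)] There is a symmetric matrix polynomial $b$ of degree at most $r-1$ with $\|G_\alpha-b\|\le\eps/h$ and $\|D^kb\|\le L$ $(k\ge0)$ on $B(x,h)$. Moreover $G_\alpha(x)$ is Lorentzian and $\|G_\alpha(x)^{-1}\|\le L$.
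\item[(A5)] With $a$ as in (A1), $\|G_\alpha(x)-Da(x)^{T}G_\beta(y)Da(x)\|\le\eps/h$.
\end{enumerate}
The tests mention no manifold. The metric has tolerance $\eps/h$ because it transforms with a Jacobian, which values of accuracy $\eps$ on a ball of radius $h$ fix to that order.

\begin{theorem}\label{main}
There are positive constants $c$ and $C$ depending only on $n,r,L$, and $C_k$ depending also on $k$, with the following property. For every admissible \textsf{Atlas} with $\eps\le ch$ there is a $C^\infty$ space-time $(\M,\mathbf g)$, covered by charts $\phi_\alpha$ which map sets $\U_\alpha$ onto $V_\alpha=\{d_\alpha>5h\}$, whose transition maps $T_{\beta\alpha}=\phi_\beta\circ\phi_\alpha^{-1}$ and metric components $g_\alpha$ satisfy:
\begin{enumerate}
\item[(i)] Wherever $T_{\beta\alpha}$ is defined, so is $F_{\beta\alpha}$, and
\begin{equation}\label{sharp}
|T_{\beta\alpha}-F_{\beta\alpha}|\le\eps+(L+3)\nu+C\eps^2/h .
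\end{equation}
Conversely, $T_{\beta\alpha}(x)$ is defined whenever $x\in V_\alpha$ and $F_{\beta\alpha}(x)$ has depth greater than $6h$.
\item[(ii)] $\|g_\alpha-G_\alpha\|\le C\eps/h$ on $V_\alpha$.
\item[(iii)] $\|D^kT_{\beta\alpha}\|\le L+C_k\eps h^{-k}$ for $k\ge1$, and $\|D^kg_\alpha\|\le L+C_k\eps h^{-k-1}$ for $k\ge0$.
\end{enumerate}
\end{theorem}

We call $(\M,\mathbf g)$ the \textsf{Manifold} of the \textsf{Atlas}. When $\eps$ is of order $h^{r+1}$, part (iii) bounds $r+1$ derivatives of the maps and $r$ derivatives of the metric, uniformly in $h$. The same numbers of derivatives suffice to pass the tests, so none is lost.

\begin{proposition}\label{converse}
Let a space-time have countably many charts, with images $\Omega_\alpha$, and let each point lie in finitely many of them. Suppose that, for some $K\ge1$, its transition maps and metric components obey $\|D^kT'_{\beta\alpha}\|\le K$ for $1\le k\le r+1$, $\|D^kg'_\alpha\|\le K$ for $0\le k\le r$, and $\|(g'_\alpha)^{-1}\|\le K$. Let $F_{\beta\alpha}$ and $G_\alpha$ evaluate these functions on their domains with errors at most $h^{r+1}$ and $h^r$, and put
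\[
d_\alpha(x)=\min\{1,\operatorname{dist}(x,\R^n\setminus\Omega_\alpha)\}-2Kh .
\]
For small $h$ the resulting \textsf{Atlas} is admissible, with $L=3K$ and $\nu=\eps=C(n,r,K)h^{r+1}$.
\end{proposition}

\begin{proof}
Suppose that $x$ and $T'_{\beta\alpha}(x)$ are more than $Kh$ from the complements of $\Omega_\alpha$ and $\Omega_\beta$. Then $T'_{\beta\alpha}$ is defined on all of $B(x,h)$. Indeed, along a radius its values stay in a compact subset of $\Omega_\beta$, its domain is open, and its graph is closed in $\Omega_\alpha\times\Omega_\beta$ by the Hausdorff property. This shows that all terms in the tests are defined. Take for $a$ and $b$ the Taylor polynomials at $x$. Taylor's theorem gives (A1) and (A4). The other tests follow from the exact transformation laws and the bounds on first derivatives.
\end{proof}

For the Schwarzschild space-time of mass $M$, take the two spherical polar charts of \cite{ses}, which differ by the rotation $(X,Y,Z)\mapsto(-X,Z,Y)$. Restrict each to
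\[
|x_0|<t_0,\qquad R_1<x_1<R_2,\qquad \theta_0<x_2<\pi-\theta_0,\qquad \theta_0<x_3<2\pi-\theta_0,
\]
where $2M<R_1<3M<R_2$. The half great circles omitted by the original charts are disjoint, so for small $\theta_0$ the restricted charts still cover the shell. All derivatives are now bounded, and Proposition \ref{converse} applies for every $r$.

The coefficient of $\eps$ in (\ref{sharp}) \emph{cannot be reduced}. Take $N\ge3$ copies of Minkowski space, with depth identically $10$, and a unit vector $e$. Put $F_{\beta\alpha}(x)=x+t_{\beta\alpha}e$, where
\[
t_{\beta\alpha}=-t_{\alpha\beta}=\eps\left(1-\frac{2(\beta-\alpha)}{N}\right),\qquad 1\le\alpha<\beta\le N .
\]
The expression $t_{\gamma\beta}+t_{\beta\alpha}-t_{\gamma\alpha}$ is alternating in its indices and equals $\eps$ when $\alpha<\beta<\gamma$. (It is the familiar orientation cocycle of a circle.) The \textsf{Atlas} is therefore admissible with $\nu=0$. Each of the $N$ steps in the circuit $1\to2\to\dots\to N\to1$ translates by $(1-2/N)\eps e$, whereas exact maps must return to the starting point. Hence any exact system of maps on $\R^n$ differs from the data by at least $(1-2/N)\eps$ somewhere.

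This example also shows why one cannot simply identify linked \textsf{Coordinate}s. Repeating the circuit would identify points arbitrarily far apart.

\section{Implementation}

We now prove Theorem \ref{main}. Divide all coordinates and depths by $h$, leaving the values of $G_\alpha$ unchanged. Since $h\le1$, the tests then hold at scale $1$ with the same $L$ and with inconsistency $\eta=\eps/h$. We keep the letter $\nu$ for the rescaled roughness, so that $\nu\le\eta$.

Throughout, $\eta$ is small in terms of $n,r,L$, and $C$ and $C_k$ may change from line to line. A function is called $O(\eta)$ if \emph{for every $k\ge0$} its $k$th derivative is bounded by $C_k\eta$. We often use the following consequence of the equivalence of norms in finite dimensions.
\begin{quote}
(P)\quad A polynomial of degree at most $C$, bounded by $C\eta$ on a ball of radius at least $1/C$, is $O(\eta)$ on that ball.
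\end{quote}

We begin by comparing nearby \textsf{Coordinate}s. For any link $(\alpha,x)\to(\beta,y)$, test (A1) gives
\begin{equation}\label{lip}
|F_{\beta\alpha}(x')-y|\le L|x'-x|+2\eta\qquad\text{if }|x'-x|<1 .
\end{equation}
Write $(\alpha,x)\sim_t(\beta,y)$ if $F_{\beta\alpha}(x)$ is defined and lies within $t$ of $y$.

\begin{lemma}\label{chain}
Consider \textsf{Coordinate}s of depth greater than $1$, and let $t,t'\le1/(4L)$. If $(\alpha,x)\sim_t(\beta,y)$, then $(\beta,y)\sim_{Lt+3\eta}(\alpha,x)$. If also $(\beta,y)\sim_{t'}(\gamma,z)$, then $(\alpha,x)\sim_{Lt+t'+3\eta}(\gamma,z)$.
\end{lemma}

\begin{proof}
The point $y_1=F_{\beta\alpha}(x)$ has positive depth. By (A2), $(\beta,y_1)$ links to a point within $\eta$ of $x$, and (\ref{lip}) for this link gives the first claim. For the second, (\ref{lip}) at $y$ puts $F_{\gamma\beta}(y_1)$ within $Lt+t'+2\eta<1$ of $z$. It therefore has positive depth, and (A3) applies.
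\end{proof}

For $(\alpha,x)$ of depth greater than $5$, define its \emph{cluster} by
\[
I=\{\beta: F_{\beta\alpha}(x)\text{ is defined and has depth}>3\},\qquad
y_\beta=F_{\beta\alpha}(x),\qquad B_\beta=B(y_\beta,s),
\]
where $s=1/(16L^2)$. The set $I$ is finite and contains $\alpha$. By Lemma \ref{chain}, $(\beta,y_\beta)\sim_{C\eta}(\gamma,y_\gamma)$ for all $\beta,\gamma\in I$. In particular $(\beta,y_\beta)$ links into \textsf{Chart} $\gamma$. Let $a_{\gamma\beta}$ be the polynomial of that link, and let $b_\beta$ be a polynomial from (A4) at $y_\beta$.

The next step makes the data smooth, though not yet consistent.

\begin{lemma}\label{smooth}
There are smooth maps $f_{\beta\alpha}$, with $f_{\alpha\alpha}$ the identity, and smooth symmetric matrix functions $\tilde g_\alpha$, such that in every cluster, and for all $\beta,\gamma,\delta\in I$:
\begin{enumerate}
\item On $B(y_\beta,\frac14)$, $|f_{\gamma\beta}-F_{\gamma\beta}|\le\nu$, $f_{\gamma\beta}-a_{\gamma\beta}=O(\eta)$ and $\tilde g_\beta-b_\beta=O(\eta)$.
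\item On $B_\beta$, the defect $e_{\delta\gamma\beta}=f_{\delta\gamma}\circ f_{\gamma\beta}-f_{\delta\beta}$ is $O(\eta)$, and
\begin{equation}\label{defect}
|e_{\delta\gamma\beta}|\le\eta+(L+2)\nu+C\eta^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth $\chi:\R^n\to[0,1]$, equal to $1$ on $B(0,\frac12)$ and supported in $B(0,\frac34)$. For $\gamma\ne\beta$, let $X$ be the set of points of \textsf{Chart} $\beta$ which link into \textsf{Chart} $\gamma$. Choose a maximal $\frac14$-separated set $\{x_i\}\subset X$, with polynomials $a_i$ from (A1). On the $\frac14$-neighbourhood of $X$ put
\[
f_{\gamma\beta}=\frac{\sum_i\chi(\cdot-x_i)\,a_i}{\sum_i\chi(\cdot-x_i)} .
\]
The denominator is at least $1$, and at most $C$ terms contribute near any point. As a convex combination of the $a_i$, this map is within $\nu$ of $F_{\gamma\beta}$. If $y\in B(y_\beta,\frac14)$ lies in the support of the $i$th term, then $|a_i-a_{\gamma\beta}|\le2\eta$ on $B(y,\frac14)$. So (P) gives $f_{\gamma\beta}-a_{\gamma\beta}=O(\eta)$. The same formula, with $X=\{d_\beta>0\}$ and the polynomials of (A4), gives $\tilde g_\beta$.

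Let $y\in B_\beta$. The values of $F_{\gamma\beta}$, $f_{\gamma\beta}$ and $a_{\gamma\beta}$ at $y$ lie within $1/(8L)$ of $y_\gamma$, and $F_{\delta\gamma}(F_{\gamma\beta}(y))$ lies within $\frac14$ of $y_\delta$. Thus (A3) bounds the defect of the maps $F$ at $y$ by $\eta$. Replacing $F_{\delta\beta}$ and $F_{\delta\gamma}$ by their smooth versions costs $\nu$ each. Replacing the inner map then costs $(L+C\eta)\nu$. This proves (\ref{defect}). By the chain rule, $e_{\delta\gamma\beta}$ differs by $O(\eta)$ from the polynomial $a_{\delta\gamma}\circ a_{\gamma\beta}-a_{\delta\beta}$. That polynomial is then bounded by $C\eta$ on $B_\beta$, and (P) applies.
\end{proof}

We shall average over \textsf{Chart}s. To make the estimates independent of the number of overlaps, we give weight to only a few \textsf{Chart}s at each place.

\begin{lemma}\label{weights}
There are smooth functions $\psi_\beta\ge0$, supported in $\{d_\beta>4\}$, with $\|D^k\psi_\beta\|\le C_k$. In every cluster, $\psi_\beta\ge1$ on $B_\beta$ for some $\beta\in I$, and $\psi_\beta$ vanishes on $B_\beta$ for all but at most $C$ indices $\beta\in I$.
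\end{lemma}

\begin{proof}
Choose a maximal family of \textsf{Coordinate}s of depth greater than $5$, no two of which are related by $\sim_s$ in either order. Call them \emph{centres}. Let $\psi_\beta$ be the sum of $\chi(L(\cdot-m))$ over the centres $(\beta,m)$. Centres in one \textsf{Chart} are $s$-separated, which gives the derivative bounds.

Consider the cluster of $(\alpha,x)$. Maximality and Lemma \ref{chain} give a centre with $(\alpha,x)\sim_{Ls+3\eta}(\beta,m)$. Then $\beta\in I$ and $B_\beta\subset B(m,1/(2L))$, so $\psi_\beta\ge1$ on $B_\beta$.

If $\beta\in I$ and $\psi_\beta$ does not vanish on $B_\beta$, there is a centre $(\beta,m)$ with $|m-y_\beta|<1/L$. By (\ref{lip}), the point $\xi=F_{\alpha\beta}(m)$ is defined and lies in $B(x,2)$. Let another such centre $(\gamma,m')$ give the point $\xi'$. If $|\xi-\xi'|\le s/(2L)$, then
\[
(\beta,m)\sim_{s/(2L)}(\alpha,\xi')\sim_{3\eta}(\gamma,m') ,
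\]
so $(\beta,m)\sim_s(\gamma,m')$, a contradiction. The points $\xi$ are therefore $s/(2L)$-separated in $B(x,2)$, and there are at most $C$ of them.
\end{proof}

We can now say what a \textsf{Point} should be. In a cluster, call $J\subset I$ \emph{full} if it contains every $\beta\in I$ with $d_\beta(y_\beta)>\frac72$. A full set contains $\alpha$, and $\psi_\beta$ vanishes on $B_\beta$ for $\beta\in I\setminus J$. Give $E=(\R^n)^J$ the norm $\|v\|=\max_\beta|v_\beta|$. For a list $z\in\prod_{\beta\in J}B_\beta$ define weights, an averaged list $R(z)\in E$, and an operator $P(z)$ on $E$ by
\[
w_\gamma(z)=\frac{\psi_\gamma(z_\gamma)}{\sum_\delta\psi_\delta(z_\delta)},\qquad
R(z)_\beta=\sum_\gamma w_\gamma f_{\beta\gamma}(z_\gamma),\qquad
(P(z)v)_\beta=\sum_\gamma w_\gamma Df_{\beta\gamma}(z_\gamma)v_\gamma .
\]
Each sum has at most $C$ non-zero terms. Hence $R-y$, $P$ and all their derivatives are bounded independently of the size of $J$.

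For exact maps, the list of coordinates of a point satisfies $z=R(z)$, and $P(z)$ projects onto the lists of components of tangent vectors. For inexact maps, $z=R(z)$ may have no solution. However, $P(z)$ remains close to a projection, so we may form its Riesz projection \cite{kato},
\[
\Pi(z)=\frac1{2\pi i}\oint_{|\zeta-1|=1/2}(\zeta-P(z))^{-1}\,\mathrm d\zeta .
\]
We require only that the discrepancy $z-R(z)$ be \emph{tangential}:
\begin{equation}\label{point}
z-R(z)\in\operatorname{range}\Pi(z).
\end{equation}
This leaves exactly $n$ degrees of freedom.

\begin{lemma}\label{solve}
Let $J$ be full and $x'\in B(x,\eta)$. Equation (\ref{point}) has exactly one solution with $z_\alpha=x'$ and $\|z-y\|\le\eta^{2/3}$. It is the restriction to $J$ of the solution for $I$. It is smooth in $x'$, with $z_\beta-f_{\beta\alpha}=O(\eta)$, and at $x'=x$,
\begin{equation}\label{first}
\Big|z_\beta-f_{\beta\alpha}(x)+\sum_\gamma w_\gamma\,e_{\beta\alpha\gamma}(z_\gamma)\Big|\le C\eta^2 .
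\end{equation}
\end{lemma}

\begin{proof}
Put $Y(x')=(f_{\beta\alpha}(x'))_{\beta\in J}$, so that $\|Y(x')-y\|\le C\eta$. Define $A=DY(x):\R^n\to E$ and $Hv=(P(y)v)_\alpha$. Note that $(A\lambda)_\alpha=\lambda$. Differentiating the relations $e_{\beta\alpha\gamma}=O(\eta)$ and $e_{\alpha\gamma\alpha}=O(\eta)$ gives
\[
\|P(y)-AH\|\le C\eta,\qquad\|HA-1\|\le C\eta .
\]
So $P(y)$ is within $C\eta$ of $\Pi_0=A(HA)^{-1}H$, a projection of rank $n$ and norm at most $C$ which satisfies $\Pi_0A=A$.

The resolvent of $\Pi_0$ is $\Pi_0/(\zeta-1)+(1-\Pi_0)/\zeta$, which is bounded on the contour. By the Neumann series, $\Pi(z)$ is defined for $\|z-y\|\le2\sqrt\eta$, with $\|D^k\Pi\|\le C_k$. Also, because $\sum_\gamma w_\gamma=1$,
\[
(DR(z)v-P(z)v)_\beta=\sum_\gamma(Dw_\gamma\,v)\,(f_{\beta\gamma}(z_\gamma)-y_\beta).
\]
On this ball we therefore have
\begin{equation}\label{near}
\|\Pi(z)-\Pi_0\|+\|DR(z)-\Pi_0\|\le C(\eta+\|z-y\|).
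\end{equation}
Projections at distance less than $1$ have equal rank, and $\|\Pi(z)A\lambda\|\ge|\lambda|/2$ by (\ref{near}). Hence $\Pi(z)A$ maps $\R^n$ onto the range of $\Pi(z)$.

Write $z=Y(x')+u$ with $u_\alpha=0$. Equation (\ref{point}) becomes
\[
\Phi(x',u,\lambda):=z-R(z)-\Pi(z)A\lambda=0\qquad\text{for some }\lambda\in\R^n .
\]
On the ball $\|u\|,|\lambda|\le\sqrt\eta$, the derivative of $\Phi$ in $(u,\lambda)$ is within $C\sqrt\eta$ of
\[
\Lambda(u,\lambda)=(1-\Pi_0)u-A\lambda,\qquad\text{whose inverse is}\qquad
\Lambda^{-1}v=(v-Av_\alpha,\,-(HA)^{-1}Hv).
\]
This inverse has norm at most $C$. Moreover
\[
\Phi(x',0,0)_\beta=-\sum_\gamma w_\gamma(Y(x'))\,e_{\beta\gamma\alpha}(x')=O(\eta).
\]
So $(u,\lambda)\mapsto(u,\lambda)-\Lambda^{-1}\Phi$ is a contraction of the ball into itself. It follows that $\Phi$ has exactly one zero there, of size at most $C\eta$. Any solution of (\ref{point}) with $z_\alpha=x'$ and $\|z-y\|\le\eta^{2/3}$ has $\|u\|,|\lambda|\le C\eta^{2/3}$, and so is this one.

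The zero is smooth in $x'$ by the implicit function theorem. Differentiate $\Phi=0$ a total of $k$ times. One term is $D_{(u,\lambda)}\Phi$ applied to $D^k(u,\lambda)$. Another is $\partial_{x'}^k\Phi$, which is at most $C_k\eta$ because this is so at $(u,\lambda)=0$. Every other term contains a derivative of $(u,\lambda)$ of order between $1$ and $k-1$. Induction gives $u=O(\eta)$.

The weights of indices in $I\setminus J$ vanish. Restriction from $I$ to $J$ therefore commutes with $R$ and intertwines the operators $P$. It then intertwines their resolvents and Riesz projections, so it carries solutions to solutions.

Finally let $x'=x$ and $v=z-R(z)$, and write $\approx$ for equality up to $C\eta^2$. By (\ref{near}), $v=\Pi(z)A\lambda\approx A\lambda$, so that $v_\beta\approx Df_{\beta\alpha}(x)v_\alpha$. Each $f_{\alpha\gamma}(z_\gamma)$ is within $C\eta$ of $x$. Taylor's theorem then gives
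\[
z_\beta-\sum_\gamma w_\gamma f_{\beta\gamma}(z_\gamma)
\approx\sum_\gamma w_\gamma Df_{\beta\alpha}(x)\big(x-f_{\alpha\gamma}(z_\gamma)\big)
\approx f_{\beta\alpha}(x)-\sum_\gamma w_\gamma f_{\beta\alpha}(f_{\alpha\gamma}(z_\gamma)),
\]
which is (\ref{first}).
\end{proof}

For a list $z$, let $\langle z\rangle$ be the set of its entries $(\gamma,z_\gamma)$ of depth greater than $4$. For $x\in V_\alpha$, define the \textsf{Point} $[\alpha,x]$ to be $\langle z\rangle$, where $z$ is the solution in the cluster of $(\alpha,x)$ with $z_\alpha=x$. This definition is \emph{exactly} chart-independent.

\begin{lemma}\label{indep}
Let $z$ be the solution in the cluster of $(\alpha,x)$ with $z_\alpha=x'\in B(x,\eta)$. If $\beta\in I$ and $z_\beta\in V_\beta$, then $[\beta,z_\beta]=\langle z\rangle$.
\end{lemma}

\begin{proof}
Let $I'$, $y'$ be the cluster of $(\beta,z_\beta)$, and let $z'$ be its solution with $z'_\beta=z_\beta$. We have $(\alpha,x)\sim_{C\eta}(\beta,z_\beta)$. By Lemma \ref{chain}, the set $J=I\cap I'$ is full in both clusters, and $|y_\gamma-y'_\gamma|\le C\eta$ on $J$. The restrictions of $z$ and $z'$ to $J$ solve the same equation (\ref{point}), share their $\beta$-entry, and lie within $C\eta$ of $y'$. They coincide by Lemma \ref{solve}. Entries outside $J$ have depth less than $4$.
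\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\M$ be the set of \textsf{Point}s. Let $\U_\alpha$ consist of those with an $\alpha$-entry in $V_\alpha$, and let $\phi_\alpha$ return that entry. The $\U_\alpha$ cover $\M$, and by Lemma \ref{indep} each $\phi_\alpha$ is a bijection onto $V_\alpha$.

Fix $x\in V_\alpha$ and let $x'\in V_\alpha\cap B(x,\eta)$. By Lemma \ref{indep}, $T_{\beta\alpha}(x')$ is defined exactly when $\beta\in I$ and $z_\beta(x')\in V_\beta$, and it then equals $z_\beta(x')$. So $T_{\beta\alpha}$ is smooth, its domain is open, and its graph is closed in $V_\alpha\times V_\beta$. The first two facts make $\M$ a smooth manifold, and the third makes it Hausdorff. It is second countable because the atlas is countable.

Combining (\ref{first}), (\ref{defect}) and $|f_{\beta\alpha}-F_{\beta\alpha}|\le\nu$ gives
\[
|z_\beta(x)-F_{\beta\alpha}(x)|\le\eta+(L+3)\nu+C\eta^2\qquad(\beta\in I),
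\]
which proves (i). We also have $z_\beta-a_{\beta\alpha}=O(\eta)$ near $x$.

Each entry $z_\gamma$ is a smooth function on the open set of \textsf{Point}s which possess it. The $w_\gamma$ form a locally finite smooth partition of unity on $\M$, supported in these sets. Define
\[
\mathbf g=\sum_\gamma w_\gamma\,z_\gamma^*\tilde g_\gamma .
\]
An average of Lorentzian metrics need not be Lorentzian, so we must check that the terms are close together. Near $x$, the components of $z_\gamma^*\tilde g_\gamma$ differ by $O(\eta)$ from the polynomial
\[
Q=Da_{\gamma\alpha}^{T}\,(b_\gamma\circ a_{\gamma\alpha})\,Da_{\gamma\alpha}.
\]
Every $x'\in B_\alpha$ links into \textsf{Chart} $\gamma$. By (P), the polynomial of that link has derivative at $x'$ within $C\eta$ of $Da_{\gamma\alpha}(x')$. Tests (A4) and (A5) therefore give $\|Q-b_\alpha\|\le C\eta$ on $B_\alpha$, and (P) gives $Q-b_\alpha=O(\eta)$. Thus $g_\alpha-b_\alpha=O(\eta)$ near $x$. This proves (ii). Since $\|G_\alpha(x)^{-1}\|\le L$, it also shows that $\mathbf g$ is Lorentzian.

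Restoring the scale $h$ in the estimates for $z_\beta-a_{\beta\alpha}$ and $g_\alpha-b_\alpha$ gives (iii).
\end{proof}

The entries of these \textsf{Point}s are real numbers. If a program needs only exact equality of \emph{stored} points, a discrete construction suffices. Return to the original units and number the \textsf{Chart}s. Let $\ell$ be the power of two with $4\eps<\ell\le8\eps$, and suppose that the points of $\ell\mathbb Z^n\cap V_\alpha$ are machine numbers. Working upwards in $\alpha$, \emph{keep} such a point $(\alpha,x)$ unless $|F_{\beta\alpha}(x)-y|\le2\eps$ for some kept $(\beta,y)$ with $\beta<\alpha$. For a kept point put $\hat\phi_\gamma(\alpha,x)=F_{\gamma\alpha}(x)$, whenever this is defined and has depth greater than $h$.

\begin{proposition}
Under the hypotheses of Theorem \ref{main}, each $\hat\phi_\gamma$ is one-to-one, and its image comes within $(4\sqrt n+2L+3)\eps$ of every point of depth greater than $6h$. The maps $\hat\phi_\delta\circ\hat\phi_\gamma^{-1}$ compose exactly and lie within $\eps$ of $F_{\delta\gamma}$.
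\end{proposition}

\begin{proof}
If $\hat\phi_\gamma(\alpha,x)=\hat\phi_\gamma(\beta,y)$ with $\beta\le\alpha$, then (A2) and (A3) give $|F_{\beta\alpha}(x)-y|\le2\eps$. The rule excludes $\beta<\alpha$, and the grid spacing then forces $x=y$. Exact composition follows.

A point of depth greater than $6h$ is within $4\sqrt n\,\eps$ of a grid point $z\in V_\gamma$. Either $(\gamma,z)$ is kept, or Lemma \ref{chain} puts the image of the kept point which excluded it within $(2L+3)\eps$ of $z$.

If a kept point has images in \textsf{Chart}s $\gamma$ and $\delta$, then the first image links into $\delta$ by Lemma \ref{chain}, and (A3) gives the last estimate.
\end{proof}

To invert $\hat\phi_\gamma$ at $z$, one rounds each $F_{\alpha\gamma}(z)$ to the grid and selects the kept point which maps back to $z$. For the two Schwarzschild \textsf{Chart}s, deciding whether a point is kept takes at most one evaluation of a map. A stored point may then change charts any number of times and return with every bit intact.

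\section{Utility}

The construction involved choices, and a user will also want to know how the \textsf{Manifold} is related to the space-time they meant to enter. One comparison answers both questions. Assume now that $\eps\le Kh^{r+1}$. Define a \emph{$K$-model} of the \textsf{Atlas} to be a space-time $(\M',\mathbf g')$, covered by charts $\phi'_\alpha$ onto the $V_\alpha$, with $C^{r+1}$ transition maps and $C^r$ metric components, such that:
\begin{enumerate}
\item Part (i) of Theorem \ref{main} holds for $T'_{\beta\alpha}$, with the bound $Kh^{r+1}$.
\item $\|g'_\alpha-G_\alpha\|\le Kh^r$ on $V_\alpha$.
\item $\|D^kT'_{\beta\alpha}\|\le K$ for $1\le k\le r+1$, and $\|D^kg'_\alpha\|\le K$ for $0\le k\le r$.
\end{enumerate}
After enlarging $K$, every outcome of our construction is a model. So is the space-time of Proposition \ref{converse}, restricted to the $V_\alpha$. Constants may now depend on $K$.

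That nearby atlases define diffeomorphic manifolds is a principle going back to Cheeger \cite{cheeger}. We prove a quantitative form by a variant of the centre of mass construction \cite{karcher}.

\begin{theorem}\label{unique}
Let $\M'$ be a $K$-model, and let $\M'_0$ be the set of its points which have depth greater than $9h$ in some chart. For small $h$ there is a $C^{r+1}$ open embedding $\Psi:\M'_0\to\M$, whose image contains every point having depth greater than $10h$ in some chart. On $\{d_\alpha>9h\}$,
\begin{align*}
\|D^k(\phi_\alpha\circ\Psi\circ(\phi'_\alpha)^{-1}-\mathrm{id})\|&\le Ch^{r+1-k}\qquad(0\le k\le r+1),\\
\|D^k(\Psi^*\mathbf g-\mathbf g')_\alpha\|&\le Ch^{r-k}\qquad\quad(0\le k\le r).
\end{align*}
\end{theorem}

\begin{proof}
Rescale as before, and put $\eta=Kh^r$. In this proof $O(\eta)$ refers to derivatives of order at most $r+1$ for maps and at most $r$ for metrics.

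Suppose that $x$ and $F_{\gamma\alpha}(x)$ have depth greater than $7$. Then $T_{\gamma\alpha}-T'_{\gamma\alpha}$ is defined on $B(x,s)$, and both it and its derivative of order $r+1$ are bounded by $C\eta$. Applying (P) to its Taylor polynomial, and arguing likewise for the metric, gives
\begin{equation}\label{compare}
T_{\gamma\alpha}-T'_{\gamma\alpha}=O(\eta),\qquad g_\alpha-g'_\alpha=O(\eta)\qquad\text{on }B(x,s).
\end{equation}

The \textsf{Atlas} remains admissible when all depths are lowered by $4$. Lemma \ref{weights} then supplies functions $\psi'_\gamma$ supported in $\{d_\gamma>8\}$. Let $w'_\gamma(p)$ be the numbers $\psi'_\gamma(\phi'_\gamma(p))$, taken as zero outside the chart and normalised to sum to $1$. We define $q=\Psi(p)$ by the following equation in $T_q\M$:
\begin{equation}\label{centre}
\sum_\gamma w'_\gamma(p)\,(\mathrm d\phi_\gamma|_q)^{-1}\big(\phi_\gamma(q)-\phi'_\gamma(p)\big)=0 .
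\end{equation}

To solve it, fix $x$ with $d_\alpha(x)>9$, and let $\phi'_\alpha(p)=x'\in B(x,s/(2L))$. By Lemma \ref{chain}, only those $\gamma$ for which $F_{\gamma\alpha}(x)$ has depth greater than $7$ can contribute. For these, $T'_{\gamma\alpha}(x')\in B_\gamma$. By Lemma \ref{weights} the weights are well defined, at most $C$ of them are non-zero, and their derivatives up to order $r+1$ are bounded. With $\phi_\alpha(q)=x'+u$, equation (\ref{centre}) reads
\[
\sum_\gamma w'_\gamma\,DT_{\gamma\alpha}(x'+u)^{-1}\big(T_{\gamma\alpha}(x'+u)-T'_{\gamma\alpha}(x')\big)=0 .
\]
The left side is $O(\eta)$ at $u=0$. For $|u|\le\sqrt\eta$ its $u$-derivative is within $C\sqrt\eta$ of the identity. Its mixed derivatives, of order at most $r+1$ in $x'$ and of any order in $u$, are bounded. As in Lemma \ref{solve}, there is exactly one solution with $|u|\le\sqrt\eta$, and $u=O(\eta)$.

If $p$ has depth greater than $9$ in a chart $\beta$, then (\ref{compare}) puts $\phi_\beta(q)$ within $C\eta$ of $\phi'_\beta(p)$. So $q$ is also the solution found from $\beta$, and $\Psi$ is well defined. On each of our balls $\Psi$ is represented by $\mathrm{id}+u$, which is a one-to-one local diffeomorphism because $\|Du\|\le\frac12$.

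Suppose that $\Psi(p)=\Psi(\tilde p)$, where $x=\phi'_\alpha(p)$ and $y=\phi'_\beta(\tilde p)$ have depth greater than $9$. By (\ref{sharp}) and (\ref{lip}), $F_{\alpha\beta}(y)$ is within $C\eta$ of $x$, and hence so is $T'_{\alpha\beta}(y)$. Both points then lie in one ball, so $p=\tilde p$. If $d_\alpha(x)>10$, the equation $x'+u(x')=x$ is solved by contraction, which gives the claim about the image.

Finally, $\Psi^*\mathbf g$ has components $(1+Du)^Tg_\alpha(x'+u)(1+Du)=g'_\alpha+O(\eta)$. Restoring the scale gives the stated bounds.
\end{proof}

A geodesic of the \textsf{Manifold} does not depend on when or how often one changes charts. It also follows the corresponding geodesic of every model.

\begin{corollary}\label{geo}
Let $r\ge2$, and fix $\tau,S,d_0>0$. Let $\sigma':[0,\tau]\to\M'$ be a geodesic of a $K$-model. Suppose that its velocity has norm at most $S$ in every chart, and that each of its points has depth at least $d_0$ in some chart. Let $\sigma$ be the geodesic of $\M$ with the same initial position and velocity in such a chart. For small $h$, $\sigma$ exists on $[0,\tau]$. In any chart where $\sigma'(t)$ has depth at least $d_0$, the positions and velocities at $t$ differ by at most $C'h^{r-1}$, where $C'$ depends only on $n,r,L,K,\tau,S,d_0$.
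\end{corollary}

\begin{proof}
Divide $[0,t]$ into at most $1+2S\tau/d_0$ intervals of length at most $d_0/(2S)$. During each, $\sigma'$ stays at depth at least $d_0/2$ in one chart. By (\ref{compare}), the two sets of Christoffel symbols differ by at most $Ch^{r-1}$ within distance $d_0/4$ of the curve. They are also bounded, with bounded first derivatives. By Gronwall's inequality, an error $\Delta$ grows over the interval to at most $C'(\Delta+h^{r-1})$. For small $h$ this keeps $\sigma$ within the region.

At a change of chart, both transition maps are defined on a ball of radius independent of $h$, by the argument of Proposition \ref{converse}. Their first and second derivatives are bounded. By (\ref{compare}), their values and first derivatives differ by at most $Ch^r$. So $\Delta$ becomes at most $C'(\Delta+h^r)$. The result follows by induction over the intervals.
\end{proof}

The order $h^{r-1}$ cannot be improved at these tolerances. This can be seen at the circular null orbit $x_1=3M$, which was located experimentally in \cite{ses}. Take the Schwarzschild \textsf{Atlas} of Section 2. Let $\kappa$ be smooth and compactly supported, with $\kappa(t)=t$ for $|t|\le1$. In both charts replace the component $g_{00}$ by
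\[
g'_{00}=-\left(1-\frac{2M}{x_1}\right)-h^rx_1^2\,\kappa\!\left(\frac{x_1-3M}{h}\right).
\]
The change is of order $h^r$, and its first $r$ derivatives are bounded. For a suitable fixed $K$, the original and altered space-times are therefore $K$-models of the \emph{same} \textsf{Atlas}.

Put $W=-g'_{00}/x_1^2$ and $\mathrm d\rho=\sqrt{-g'_{00}g_{11}}\,\mathrm dx_1$. An equatorial null geodesic of unit angular momentum obeys $\ddot\rho=-\frac12\,\mathrm dW/\mathrm d\rho$, where
\[
\frac{\mathrm dW}{\mathrm dx_1}=h^{r-1}-\frac{2(x_1-3M)}{x_1^4}\qquad\text{for }|x_1-3M|\le h .
\]
Release a light ray tangentially at $x_1=3M$. The two metrics agree there, so the initial data are the same. In the Schwarzschild space-time the ray remains at $3M$. In the altered space-time it accelerates inwards at a rate of order at least $h^{r-1}$ for as long as $x_1\ge3M-h$. Within unit affine parameter it has thus fallen by at least a constant multiple of $h^{r-1}$. For $r\ge3$ the circular orbit itself has moved to
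\[
x_1=3M+\left(\tfrac{81}{2}M^4+o(1)\right)h^{r-1}.
\]
No procedure which sees only the \textsf{Atlas} can be accurate to better than order $h^{r-1}$ for both models, and Corollary \ref{geo} attains that order for all of them.

\section{Conclusion}

A numerical \textsf{Atlas} which passes local consistency tests has a \textsf{Manifold} and exactly chart-independent \textsf{Point}s. The correction to its maps has the optimal leading constant, costs no derivatives, and is uniform in the number of charts and overlaps. Away from its edge, the resulting space-time is nearly isometric to every other model of the same data, and its geodesics are accurate to the best order that the tolerances allow.

We have not evaluated the constants $c$ and $C$, and the error of a particular numerical integrator must be added to that of Corollary \ref{geo}. Both would be needed to certify an individual computation.

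\begin{thebibliography}{99}
\bibitem{ses} S. M. Scott, B. J. K. Evans and A. C. Searle, GRworkbench: a computational system based on differential geometry, arXiv:gr-qc/0111057.
\bibitem{ess} B. J. K. Evans, S. M. Scott and A. C. Searle, Smart geodesic tracing in GRworkbench, \emph{Gen. Rel. Grav.} \textbf{34}, 1675 (2002).
\bibitem{mss} A. Moylan, S. M. Scott and A. C. Searle, Developments in GRworkbench, arXiv:gr-qc/0508098.
\bibitem{moylan} A. Moylan, Numerical experimentation within GRworkbench, arXiv:0710.3435.
\bibitem{cc} J. Cheeger and T. H. Colding, On the structure of spaces with Ricci curvature bounded below. I, \emph{J. Diff. Geom.} \textbf{46}, 406 (1997).
\bibitem{gv} N. Gigli and I. Y. Violo, Notes on the Cheeger and Colding version of the Reifenberg theorem for metric spaces, arXiv:2406.13771.
\bibitem{fikln} C. Fefferman, S. Ivanov, Y. Kurylev, M. Lassas and H. Narayanan, Reconstruction and interpolation of manifolds I: the geometric Whitney problem, arXiv:1508.00674.
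\bibitem{sp} L. Scoccola and J. A. Perea, Approximate and discrete Euclidean vector bundles, arXiv:2104.07563.
\bibitem{pi} E. Paluzo-Hidalgo and Y. Ike, Learning tangent bundles and characteristic classes with autoencoder atlases, arXiv:2602.22873.
\bibitem{gkr} K. Grove, H. Karcher and E. A. Ruh, Group actions and curvature, \emph{Invent. Math.} \textbf{23}, 31 (1974).
\bibitem{zung} N. T. Zung, Proper groupoids and momentum maps: linearization, affinity and convexity, arXiv:math/0407208.
\bibitem{trent} G. Trentinaglia, A fast convergence theorem for nearly multiplicative connections on proper Lie groupoids, arXiv:1403.2071.
\bibitem{dprt} R. Dolha, D. Popa, M. D. Rus and C.-C. Todea, A homological algebra approach to some functional equations, arXiv:2612.04404.
\bibitem{kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, 1966).
\bibitem{cheeger} J. Cheeger, Finiteness theorems for Riemannian manifolds, \emph{Amer. J. Math.} \textbf{92}, 61 (1970).
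\bibitem{karcher} H. Karcher, Riemannian center of mass and mollifier smoothing, \emph{Comm. Pure Appl. Math.} \textbf{30}, 509 (1977).
\end{thebibliography}

\end{document}
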